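\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{{\rm r}}
\newcommand{\nn}{{\rm n}}
\newcommand{\e}{{\bf e}}

\title[The total population of multitype branching forests]
{Removing one root: a short proof of the law of the total population
of multitype branching forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Multitype branching forest, total population, Otter--Dwass formula,
hitting time theorem.}
\subjclass[2020]{60J80, 60C05, 05C05}

\begin{document}

\begin{abstract}
By removing one root from a $d$-type branching forest, we obtain a one-page
inductive proof of the formula of Chaumont and Liu for the joint law of the total
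population and of the numbers of births between distinct types. The proof uses
the branching property, the symmetry of a sum of i.i.d.\ vectors and the linearity
of a determinant in one row. It is valid for every progeny distribution.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a single type branching forest with $r\ge1$ roots and progeny
distribution $\nu$, and let $O$ be its number of vertices. The law of $O$ was
computed by Otter \cite{ot} and Dwass \cite{dw}. Here and below, $\nu^{*n}$ is the
$n$-th convolution power of $\nu$, and $\nu^{*0}$ is the unit mass at $0$.

\begin{thm}[Otter and Dwass]\label{dwass}
For all $n\ge r$,
\[
\p_r(O=n)=\frac rn\,\nu^{*n}(n-r)\,.
\]
\end{thm}

\noindent One way to prove this is to code the forest by a random walk and to count
the cyclic shifts of a path that first reach $-r$ at time $n$. Another is the
induction on $n$ of van der Hofstad and Keane \cite{hk}, who condition on the first
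step of the walk. In the forest, this means deleting a root and turning its children
into roots. The induction closes because the factor $r/n$ is affine in $r$, so that
only the conditional mean of one step has to be computed.

The purpose of this note is to show that the second method works for any number of
types, once the multitype formula is suitably written.

We first fix some notation. Let $d\ge1$, $[d]=\{1,\dots,d\}$ and
$\Z_+=\{0,1,\dots\}$, and let $\nu_1,\dots,\nu_d$ be probability distributions on
$\Z_+^d$. For $\rr=(r_1,\dots,r_d)\in\Z_+^d$, we write $\p_\rr$ for the law of the
branching forest that has $r_i$ roots of type $i$, for each $i$, and in which
individuals reproduce independently: one of type $i$ has $z_1,\dots,z_d$ children of
types $1,\dots,d$ with probability $\nu_i(z_1,\dots,z_d)$. Let $O_i$ be the number
of individuals of type $i$, roots included. For $i\ne j$, let $A_{ij}$ be the number
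of individuals of type $j$ with a parent of type $i$. These variables may be infinite.

The law of $(O_1,\dots,O_d)$ was studied by Good \cite{go1,go2} through his
multivariate Lagrange inversion formula, and Jackson and Goulden \cite{jg} used
Lagrangian methods to count colored plane trees by types of edges. Short proofs of
the inversion formula are known \cite{ho,ng}, but this route also requires a system
of generating functions and a coefficient extraction. Chaumont and Liu \cite{cl}
obtained the joint law of the $O_i$ and the $A_{ij}$ from a coding of the forest by
$d$ random walks and a multivariate cyclic lemma, whose proof involves the matrix
tree theorem. Related counts of multitype trees were obtained by Bacher and
Schaeffer \cite{bs}, also through a cycle lemma, and by Bernardi and Morales
\cite{bm}. The latter reduce the problem bijectively to star-shaped trees, and their
sum over trees becomes a determinant by the matrix tree theorem.

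The following statement is Theorem 1.2 of \cite{cl}. It is proved there for
irreducible, non-degenerate, critical or subcritical processes, with the remark that
the arguments can be adapted to other cases. We need none of these hypotheses.

\begin{thm}[Chaumont and Liu]\label{main}
Let $\rr\in\Z_+^d\setminus\{0\}$. Let $n_i$ and $k_{ij}$, $i,j\in[d]$, be integers with
\[
k_{ij}\ge0\;\;(i\ne j),\qquad -k_{jj}=r_j+\sum_{i\ne j}k_{ij}\,,\qquad
n_j\ge-k_{jj}\,.
\]
Set $\bar n_i=\max(n_i,1)$, and let $K$ be the matrix $(-k_{ij})$ restricted to the
indices $i,j$ for which $n_i\ge1$ and $n_j\ge1$. Then
\begin{align*}
&\p_\rr\big(O_i=n_i\text{ for all }i,\ A_{ij}=k_{ij}\text{ for all }i\ne j\big)\\
&\qquad=\frac{\det K}{\bar n_1\cdots\bar n_d}\prod_{i=1}^d
\nu_i^{*n_i}(k_{i1},\dots,k_{i(i-1)},n_i+k_{ii},k_{i(i+1)},\dots,k_{id})\,.
\end{align*}
\end{thm}

\noindent Our proof rests on one observation. The factor
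$\det K/(\bar n_1\cdots\bar n_d)$ is the determinant of the identity matrix minus the
matrix of \emph{empirical} mean numbers of children. Deleting a root of type $a$
changes only row $a$ of this matrix. As a determinant is linear in each row, it is
again enough to compute one conditional mean. No coding, cyclic lemma, matrix tree
theorem or generating function is needed.

The scheme of the induction and the symmetry argument behind Lemma \ref{mean} are
those of \cite{hk}. Surya and Warnke \cite{sw} give a similar induction for Lagrange
inversion in one variable. What we add is the observation above, which carries the
induction to $d$ types; we have not seen it used for this purpose. The coding and the
cyclic lemma of \cite{cl} have other applications, and we do not reprove them.

In Section \ref{forests} we rewrite Theorem \ref{main} in terms of empirical means
and prove it. The only auxiliary result, Lemma \ref{mean}, is proved in
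Section \ref{annex}.

\section{Multitype branching forests}\label{forests}

\subsection{The matrix of births}\label{births}

For all $i,j\in[d]$, including $i=j$, let $B_{ij}$ be the number of individuals of
type $j$ with a parent of type $i$. Write $B=(B_{ij})$ and $O=(O_1,\dots,O_d)$.
Every individual is either a root or a child, so
\begin{equation}\label{count}
O_j=r_j+\sum_{i=1}^dB_{ij}\,,\qquad j\in[d]\,.
\end{equation}
Let $\nn=(n_1,\dots,n_d)\in\Z_+^d$ and let $b=(b_{ij})$ be a matrix with rows
$b_1,\dots,b_d\in\Z_+^d$. We set $I=\{i:n_i\ge1\}$ and
\begin{equation}\label{det}
D(\nn,b)=\det\Big(\delta_{ij}-\frac{b_{ij}}{n_i}\Big)_{i,j\in I}\,,
\end{equation}
the empty determinant being $1$. We shall prove that for all $\rr\in\Z_+^d$,
including $\rr=0$,
\begin{equation}\label{law}
\p_\rr(O=\nn,\,B=b)=D(\nn,b)\prod_{i=1}^d\nu_i^{*n_i}(b_i)
\qquad\text{if}\quad\nn=\rr+b_1+\dots+b_d\,.
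\end{equation}

This implies Theorem \ref{main}. Indeed, with the data of that theorem, put
$b_{ij}=k_{ij}+n_i\delta_{ij}$. The hypotheses give $b_{ij}\ge0$ and
$\nn=\rr+b_1+\dots+b_d$. By \eqref{count}, the event in the theorem is
$\{O=\nn,\,B=b\}$. Dividing row $i$ of $K$ by $n_i$, for each $i\in I$, gives
$\det K/(\bar n_1\cdots\bar n_d)=D(\nn,b)$.

\subsection{Removing a root}\label{removing}

The next lemma says that, given the sum of $m$ i.i.d.\ vectors, discarding one of
them leaves their empirical mean unchanged on average. Inequalities between vectors
are coordinatewise, and $\e_1,\dots,\e_d$ are the unit vectors of $\Z^d$.

\begin{lemma}\label{mean}
Let $\mu$ be a probability distribution on $\Z_+^d$ and let $f:\R^d\to\R$ be affine.
Then for all $m\ge2$ and $y\in\Z_+^d$,
\[
\sum_{0\le z\le y}\mu(z)\,\mu^{*(m-1)}(y-z)\,f\Big(\frac{y-z}{m-1}\Big)
=\mu^{*m}(y)\,f\Big(\frac ym\Big)\,.
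\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{law} by induction on $n_1+\dots+n_d$, for all $\rr$ and $b$ at once.

Suppose first that $\rr=0$, so that the forest is empty. If $\nn=0$, then $b=0$ and
both sides of \eqref{law} equal $1$. If $\nn\ne0$, the left side is $0$. So is the
product on the right, unless $b_i=0$ for all $i\notin I$. In that case
\[
\sum_{i\in I}n_i\Big(\delta_{ij}-\frac{b_{ij}}{n_i}\Big)=n_j-\sum_{i=1}^db_{ij}=0\,,
\qquad j\in I\,,
\]
so the rows in \eqref{det} are linearly dependent and $D(\nn,b)=0$. Since $\nn=0$
forces $\rr=0$, this also starts the induction.

Suppose now that $r_a\ge1$ for some type $a$. Delete one root of type $a$, and regard
its children as new roots. Given that its progeny is $z$, the remaining forest has law
$\p_{\rr-\e_a+z}$, by the branching property. The deletion subtracts $\e_a$ from $O$
and $z$ from row $a$ of $B$. Hence, if $b^z$ denotes the matrix $b$ with $b_a$
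replaced by $b_a-z$,
\[
\p_\rr(O=\nn,\,B=b)=\sum_{0\le z\le b_a}\nu_a(z)\,
\p_{\rr-\e_a+z}(O=\nn-\e_a,\,B=b^z)\,.
\]
We have $\nn-\e_a=(\rr-\e_a+z)+b^z_1+\dots+b^z_d$, so the induction hypothesis applies
to every term. The factors $\nu_i^{*n_i}(b_i)$, $i\ne a$, do not change, and it is
therefore enough to check that
\begin{equation}\label{step}
\sum_{0\le z\le b_a}\nu_a(z)\,\nu_a^{*(n_a-1)}(b_a-z)\,D(\nn-\e_a,b^z)
=\nu_a^{*n_a}(b_a)\,D(\nn,b)\,.
\end{equation}

If $n_a\ge2$, the index set $I$ is the same for $\nn$ and $\nn-\e_a$. For $x\in\R^d$,
let $f(x)$ be the determinant \eqref{det} with row $a$ replaced by
$(\delta_{aj}-x_j)_{j\in I}$. Then $f$ is affine, and
\[
D(\nn,b)=f\Big(\frac{b_a}{n_a}\Big)\,,\qquad
D(\nn-\e_a,b^z)=f\Big(\frac{b_a-z}{n_a-1}\Big)\,.
\]
Thus \eqref{step} is Lemma \ref{mean}.

If $n_a=1$, the equality $n_a=r_a+\sum_ib_{ia}$ forces $b_{ia}=0$ for all $i$. So
column $a$ in \eqref{det} has a $1$ on the diagonal and zeros elsewhere. Expanding
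along it, we see that $D(\nn,b)$ is the minor indexed by $I\setminus\{a\}$, which is
$D(\nn-\e_a,b^z)$ for every $z$. Only $z=b_a$ contributes to the sum in \eqref{step},
and both sides equal $\nu_a(b_a)D(\nn,b)$.
\end{proof}

\section{Proof of Lemma \ref{mean}}\label{annex}

Let $\xi_1,\dots,\xi_m$ be independent with law $\mu$, and set
$S_l=\xi_1+\dots+\xi_l$. On the event $\{S_m=y\}$ these vectors are bounded, and by
symmetry $E[f(\xi_h);\,S_m=y]$ does not depend on $h$. Since $f$ is affine,
$f(S_l/l)$ is the average of $f(\xi_1),\dots,f(\xi_l)$. Therefore
\[
E\Big[f\Big(\frac{S_{m-1}}{m-1}\Big);\,S_m=y\Big]
=E\big[f(\xi_1);\,S_m=y\big]
=E\Big[f\Big(\frac{S_m}{m}\Big);\,S_m=y\Big]\,.
\]
The last expectation is $\mu^{*m}(y)f(y/m)$. Splitting the first one according to the
value $z$ of $\xi_m$ gives the sum in the lemma.\qed

\begin{thebibliography}{99}

\bibitem{bs} {\sc A.~Bacher and G.~Schaeffer}: Multivariate Lagrange inversion
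formula and the cycle lemma. In {\it The Seventh European Conference on
Combinatorics, Graph Theory and Applications}, CRM Series {\bf 16}, 551--556, (2013).

\bibitem{bm} {\sc O.~Bernardi and A.H.~Morales}: Counting trees using symmetries.
{\it J. Combin. Theory Ser. A} {\bf 123}, 104--122, (2014).

\bibitem{cl} {\sc L.~Chaumont and R.~Liu}: Coding multitype forests: application to
the law of the total population of branching forests. {\it Trans. Amer. Math. Soc.}
{\bf 368}, 2723--2747, (2016).

\bibitem{dw} {\sc M.~Dwass}: The total progeny in a branching process and a related
random walk. {\it J. Appl. Probab.} {\bf 6}, 682--686, (1969).

\bibitem{go1} {\sc I.J.~Good}: Generalizations to several variables of Lagrange's
expansion, with applications to stochastic processes. {\it Proc. Cambridge Philos.
Soc.} {\bf 56}, 367--380, (1960).

\bibitem{go2} {\sc I.J.~Good}: The Lagrange distributions and branching processes.
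{\it SIAM J. Appl. Math.} {\bf 28}, 270--275, (1975).

\bibitem{ho} {\sc J.~Hofbauer}: A short proof of the Lagrange--Good formula.
{\it Discrete Math.} {\bf 25}, 135--139, (1979).

\bibitem{hk} {\sc R.~van der Hofstad and M.~Keane}: An elementary proof of the
hitting time theorem. {\it Amer. Math. Monthly} {\bf 115}, 753--756, (2008).

\bibitem{jg} {\sc D.M.~Jackson and I.P.~Goulden}: The generalisation of Tutte's
result for chromatic trees, by Lagrangian methods. {\it Canad. J. Math.} {\bf 33},
12--19, (1981).

\bibitem{ng} {\sc M.-T.~Nguyen}: A short proof of Lagrange--Good formula using Dirac
delta function. arXiv:2311.05654, (2023).

\bibitem{ot} {\sc R.~Otter}: The multiplicative process. {\it Ann. Math. Statistics}
{\bf 20}, 206--224, (1949).

\bibitem{sw} {\sc E.~Surya and L.~Warnke}: Lagrange inversion formula by induction.
arXiv:2305.17576, (2023).

\end{thebibliography}

\end{document}
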